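\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\sgp}{^{\langle p-1\rangle}}

\begin{document}

\title[An energy proof for stochastic integro-differential equations]{An energy proof of $L_p$-solvability for stochastic parabolic integro-differential equations with O-regularly varying L\'evy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Mikulevicius and Phonsom on the Cauchy problem for parabolic integro-differential equations with jump noise in $L_p$ spaces of generalized smoothness. The a priori estimate is obtained by writing the $L_p$ energy inequality for a regularization of the solution and integrating it in the regularization parameter. Neither transition densities nor singular integrals are used.
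\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $\sigma\in(0,2)$. We write $\mathfrak{A}^\sigma$ for the set of L\'evy measures $\nu$ on $\R_0^d=\R^d\setminus\{0\}$ of order
\[
\sigma=\inf\Big\{\alpha<2:\int_{|y|\le1}|y|^\alpha d\nu<\infty\Big\}
\]
which have $\int_{|y|>1}|y|\,d\nu<\infty$ in case $\sigma>1$, and mean zero on every annulus $\{R<|y|\le R'\}$ in case $\sigma=1$. Such a measure defines an operator and its symbol,
\begin{align*}
Lv(x)=L^\nu v(x)&=\int[v(x+y)-v(x)-\chi_\sigma(y)\,y\cdot\nabla v(x)]\,\nu(dy),\\
\psi(\xi)&=\int[e^{i2\pi\xi\cdot y}-1-i2\pi\chi_\sigma(y)\,\xi\cdot y]\,\nu(dy),
\end{align*}
where $\chi_\sigma$ is $0$, $1_{\{|y|\le1\}}$ or $1$ according as $\sigma<1$, $\sigma=1$ or $\sigma>1$.

The noise lives on a complete probability space $(\Omega,\mathcal F,\mathbf P)$ with a filtration $(\mathcal F_t)$ satisfying the usual conditions. Given a $\sigma$-finite measure space $(U,\mathcal U,\Pi)$, let $\mu(dt,dz)$ be an adapted point measure on $[0,\infty)\times U$ with compensator $\Pi(dz)dt$. As usual, it has at most one atom, of unit mass, at each time. Put $q=\mu-\Pi(dz)dt$. For $\lambda\ge0$ we study, on $E=[0,T]\times\R^d$, the problem
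\begin{equation}\label{eq}
du=[Lu-\lambda u+f]\,dt+\int_U\Phi(t,x,z)\,q(dt,dz),\qquad u(0)=g,
\end{equation}
with $\mathcal F_0$-measurable $g$ and progressively measurable $f$ and $\Phi$.

Mikulevicius and Phonsom \cite{MP} solved \eqref{eq}, with full gain of regularity, in Bessel potential spaces built on $\operatorname{Re}\psi$. They assume that $\nu$ is nondegenerate and that
\[
w(r)=\nu(\{|y|>r\})^{-1},\qquad r>0,
\]
is O-regularly varying. Their proof continues \cite{MP1,MP2,MP3}. It estimates the transition density and its fractional derivatives, characterizes the spaces by Littlewood--Paley norms, and verifies two H\"ormander conditions: one for a Calder\'on--Zygmund theorem, and one for its stochastic version due to Kim and Kim \cite{KK}.

In this paper we prove the same theorem by an energy argument. Let $A$ be the operator with symbol $-\operatorname{Re}\psi$, and let $Q_r=e^{-rA}$. The $L_p$ energy inequality for \eqref{eq} controls the time integral of a dissipation functional $\D(u)$. The same functional governs the decay of $Q_r$, so that
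\begin{equation}\label{idea}
|v|_{L_p}^p\asymp\int_0^\infty\D(Q_rv)\,dr .
\end{equation}
We apply the energy inequality to $Q_rAu$, which solves an equation of the same form, and integrate in $r$. By \eqref{idea}, the left side becomes the $p$th power of the $L_p$ norm of $Au$. The terms on the right produce the norms of $f$, $g$ and $\Phi$ that occur in the theorem. This step uses neither regular variation nor nondegeneracy. Those assumptions serve only to compare $L$ with $A$ and to estimate one Besov norm. The outside tools are the Plancherel and Riesz--Thorin theorems, and the inequalities of Doob and Burkholder for finite martingales.

Other methods are known for parts of the problem. For the heat equation with Wiener noise, the key estimate is Krylov's parabolic Littlewood--Paley inequality \cite{Kr1}; see also \cite{Kr2}. Abstract maximal regularity has been obtained by transference \cite{La}, by $H^\infty$-calculus for Wiener noise \cite{NVW}, and in real interpolation spaces for jump noise \cite{BH}. A recent quantitative treatment of the deterministic case, in which convexity inequalities also play a part, is \cite{EGH}. Dong and Ryu \cite{DR} treat deterministic equations with singular time-dependent measures of fixed order by a level set argument.

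Several of our ingredients are known, although we prove all of them. Relation \eqref{idea} is the Hardy--Stein identity of Ba\~nuelos, Bogdan and Luks \cite{BBL}; see \cite{BK} for nonsymmetric measures. Its use for pairs of functions, as in Lemma \ref{l:diss}(iii), is close to \cite{BGP}. Lemma \ref{l:stein} belongs to Stein's theory \cite{St}; our proof uses Rota's martingale \cite{Ro} and semigroup differences, as in \cite{HN}. The interpolation step in Lemma \ref{l:comp} is in the spirit of Meyers \cite{Me}, and Lemma \ref{l:orv} collects standard estimates also used in \cite{MP}. What we have not found elsewhere is the derivation of maximal regularity from \eqref{idea}, that is, the proof of Proposition \ref{p:main} and the first step of Lemma \ref{l:comp}.

Section 2 fixes the notation and states the theorem. Section 3 deals with the symbol and the dissipation, and Section 4 with the norms and the approximation of the inputs. The theorem is proved in Section 5. The Appendix contains the proof of Lemma \ref{l:stein} and the construction of the stochastic integral.

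\section{Notation, function spaces and main result}

\subsection{Notation}

Let $p\in(1,\infty)$, $p'=p/(p-1)$ and $\theta=1-1/p$. For a Banach space $V$, the norm of $L_p(\R^d;V)$ is denoted by $|\cdot|_p$, or by $|\cdot|_{V,p}$ when $V$ needs to be shown. We put $V_k=L_k(U,\mathcal U,\Pi)$ for $k=2,p$, and
\[
\langle u,v\rangle=\int u\cdot v\,dx,\qquad \zeta\sgp=|\zeta|^{p-2}\zeta,\qquad \delta_yv=v(\cdot+y)-v .
\]
The Fourier transform $\mathcal F$ has kernel $e^{-i2\pi\xi\cdot x}$. Positive constants $C,c$ depend at most on $d,p,\nu$ and the function $\phi$ fixed below. They do not depend on $T$, $\lambda$ or $s$. We write $X\asymp Y$ if $cY\le X\le CY$.

Let $\W_p=\bigcap_kW_p^k(\R^d)$ be the space of functions with all derivatives in $L_p$. Its elements are smooth and bounded, and the Schwartz functions are dense in it. With $\nu_{sym}(dy)=\frac12[\nu(dy)+\nu(-dy)]$, set
\begin{equation}\label{A}
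Av=-L^{\nu_{sym}}v=-\frac12\int(\delta_yv+\delta_{-y}v)\,\nu(dy),\qquad J=I+A .
\end{equation}
The symbol of $A$ is $a=-\operatorname{Re}\psi$. For $v\in\W_p$ the integrals defining $Lv$ and $Av$ converge in $L_p$, and both operators are continuous on $\W_p$.

Let $P_t$ and $Q_t$ have symbols $e^{t\psi}$ and $e^{-ta}$. They are the transition semigroups of L\'evy processes, hence convolutions with probability measures. On $\W_p$ they satisfy $\partial_tP_tv=LP_tv$ and $\partial_tQ_tv=-AQ_tv$. The operator
\begin{equation}\label{J}
J^{-s}=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}e^{-r}Q_r\,dr,\qquad s>0,
\end{equation}
is also a convolution with a probability measure. Thus the operators $J^s$, $s\in\R$, with symbols $(1+a)^s$, form a group acting continuously on $\W_p$. All these operators commute, and they also act on $V$-valued functions. Identities between them can be checked on the symbols.

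\subsection{Function spaces}

Fix an integer $N>1$ and $\phi\in C_0^\infty(\R^d)$, supported in $\{N^{-1}\le|\xi|\le N\}$, with $\sum_{j\in\mathbf Z}\phi(N^{-j}\xi)=1$ for $\xi\ne0$. Define $\mathcal F\varphi_j=\phi(N^{-j}\cdot)$ for $j\ge1$ and $\mathcal F\varphi_0=1-\sum_{j\ge1}\mathcal F\varphi_j$. As in \cite{MP}, the spaces $H_p^s(\R^d;V)$ and $B_{pp}^s(\R^d;V)$ are the completions of the $V$-valued Schwartz functions in the norms
\[
|v|_{H_p^s}=|J^sv|_p,\qquad |v|_{B_{pp}^s}=\Big(\sum_{j\ge0}|J^s\varphi_j*v|_p^p\Big)^{1/p}.
\]
Both norms are continuous on $\W_p$, so $\W_p$ has the same completions. Consequently, in either scale, $J^s$ is an isometry from the space of index $s'+s$ onto the space of index $s'$.

The spaces $\bH_p^s(\R^d)$ and $\bB_{pp}^s(\R^d)$ are the $L_p(\Omega)$ spaces with values in $H_p^s$ and $B_{pp}^s$. The spaces $\bH_p^s(E)$ and $\bB_{pp}^s(E)$ are the corresponding $L_p([0,T]\times\Omega)$ spaces of progressively measurable processes. For $V=V_k$ we write $\bH_{k,p}^s$ and $\bB_{k,pp}^s$. Finally, $\bL_p=\bH_p^0$ and $\bL_{k,p}=\bH_{k,p}^0$.

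\subsection{Main result}

The function $w$ is called O-regularly varying (O-RV) at zero and at infinity if it is positive and finite and, for all $x>0$,
\[
r_1(x)=\limsup_{\varepsilon\to0}\frac{w(\varepsilon x)}{w(\varepsilon)}<\infty,\qquad
r_2(x)=\limsup_{\varepsilon\to\infty}\frac{w(\varepsilon x)}{w(\varepsilon)}<\infty .
\]
Its indices (see \cite{BGT}) are
\[
p_i=\lim_{x\to0}\frac{\log r_i(x)}{\log x},\qquad q_i=\lim_{x\to\infty}\frac{\log r_i(x)}{\log x},\qquad i=1,2.
\]
A process $u\in\bH_p^{s+1}(E)$ solves \eqref{eq} if it has a version such that, a.s. for all $t\le T$,
\begin{equation}\label{int}
u(t)=g+\int_0^t[Lu-\lambda u+f]\,d\tau+\int_0^t\!\!\int_U\Phi\,q(d\tau,dz)\quad\text{in }H_p^s .
\end{equation}
That $L$ maps $H_p^{s+1}$ continuously to $H_p^s$ is part of what we prove.

\emph{Throughout the paper, all conditions and terms involving $V_2$, $\bH_{2,p}$ or $\bL_{2,p}$ are to be deleted when $p<2$.}

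\begin{theorem}[{\cite[Theorem 1]{MP}}]\label{t}
Let $p\in(1,\infty)$, $s\in\R$ and $\nu\in\mathfrak A^\sigma$, and let $w$ be O-RV at zero and at infinity. Suppose that the following hold.

\smallskip\noindent
\textbf{A.} For $i=1,2$: $0<p_i\le q_i<1$ if $\sigma<1$; $0<p_i\le1\le q_i<2$ if $\sigma=1$; and $1<p_i\le q_i<2$ if $\sigma>1$.

\smallskip\noindent
\textbf{B.} $\displaystyle\inf_{R>0,\ |e|=1}\ w(R)R^{-2}\int_{|y|\le R}|e\cdot y|^2\,\nu(dy)>0$.

\smallskip\noindent
Then for all $f\in\bH_p^s(E)$, $g\in\bB_{pp}^{s+1-1/p}(\R^d)$ and $\Phi\in\bB_{p,pp}^{s+1-1/p}(E)\cap\bH_{2,p}^{s+1/2}(E)$, problem \eqref{eq} has exactly one solution $u\in\bH_p^{s+1}(E)$. With $\rho_\lambda=T\wedge\lambda^{-1}$ and $C=C(d,p,\nu)$, it satisfies
\begin{align}
|Lu|_{\bH_p^s(E)}\le C\big[&|f|_{\bH_p^s(E)}+|g|_{\bB_{pp}^{s+1-1/p}(\R^d)}\notag\\
&+|\Phi|_{\bB_{p,pp}^{s+1-1/p}(E)}+|\Phi|_{\bH_{2,p}^{s+1/2}(E)}\big],\label{e1}\\
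|u|_{\bH_p^s(E)}\le C\big[&\rho_\lambda|f|_{\bH_p^s(E)}+\rho_\lambda^{1/p}|g|_{\bH_p^s(\R^d)}\notag\\
&+\rho_\lambda^{1/p}|\Phi|_{\bH_{p,p}^s(E)}+\rho_\lambda^{1/2}|\Phi|_{\bH_{2,p}^s(E)}\big].\label{e2}
\end{align}
\end{theorem}

\begin{remark}
In \cite{MP} the function $w$ is also assumed to be continuous. We do not need this.
\end{remark}

\section{Auxiliary results}

\subsection{Estimates of $w$ and of the symbol}

\begin{lemma}\label{l:orv}
Under the assumptions of Theorem \ref{t}, there are $0<\alpha_2<\alpha_1<2$ such that
\begin{gather}
c(R/r)^{\alpha_2}\le w(R)/w(r)\le C(R/r)^{\alpha_1},\qquad0<r\le R,\label{potter}\\
|Av|_p\le Cw(R)^{-1}\big(|v|_p+R^2|\nabla^2v|_p\big),\qquad R>0,\ v\in\W_p,\label{bern}\\
|\psi(\xi)|\asymp a(\xi)\asymp w(1/|\xi|)^{-1},\qquad\xi\ne0.\label{symb}
\end{gather}
\end{lemma}

\begin{proof}
By \textbf{A} we can choose $0<\alpha_2<p_1\wedge p_2$ and $q_1\vee q_2<\alpha_1<2$, with $\alpha_1<1$ if $\sigma<1$ and $\alpha_2>1$ if $\sigma>1$. For a large $M$ we have $r_i(M)<M^{\alpha_1}$ and $r_i(1/M)<M^{-\alpha_2}$, $i=1,2$. Hence $M^{\alpha_2}\le w(Mr)/w(r)\le M^{\alpha_1}$ for $r$ outside a compact subinterval of $(0,\infty)$. On that interval the ratio lies between $1$ and a constant, and each progression $r,Mr,M^2r,\dots$ meets the interval a bounded number of times. Multiplying the ratios and using the monotonicity of $w$, we get \eqref{potter}.

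Since $\nu(\{|y|>r\})=1/w(r)$, it follows that
\begin{align*}
\int_{|y|\le R}|y|^kd\nu&\le\int_0^R\frac{kr^{k-1}}{w(r)}\,dr\le\frac{CR^k}{w(R)}&&\text{if }k\in\{1,2\},\ k>\alpha_1,\\
\int_{|y|>R}|y|\,d\nu&=\frac R{w(R)}+\int_R^\infty\frac{dr}{w(r)}\le\frac{CR}{w(R)}&&\text{if }\alpha_2>1 .
\end{align*}
The case $k=2$ gives \eqref{bern}, because $|\delta_yv+\delta_{-y}v|_p\le\min(4|v|_p,|y|^2|\nabla^2v|_p)$.

The vector $b=\int(1_{\{|y|\le R\}}-\chi_\sigma(y))\,y\,d\nu$ vanishes if $\sigma=1$, and by the bounds above $|b|\le CR/w(R)$ in the other two cases. Taking $R=1/|\xi|$, we find
\[
|\psi(\xi)|\le C|\xi|^2\int_{|y|\le R}|y|^2d\nu+\frac2{w(R)}+2\pi|\xi||b|\le\frac C{w(R)} .
\]
Finally, take $R=1/(4|\xi|)$. As $1-\cos t\ge t^2/\pi$ for $|t|\le\pi/2$, assumption \textbf{B} gives
\[
a(\xi)\ge4\pi\int_{|y|\le R}|\xi\cdot y|^2d\nu\ge c/w(R)\ge c/w(1/|\xi|).\qedhere
\]
\end{proof}

\subsection{The dissipation}

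For $\zeta,\eta\in\R^n$ we have, with constants depending only on $p$,
\begin{equation}\label{F}
F(\zeta,\eta):=|\eta|^p-|\zeta|^p-p\,\zeta\sgp\cdot(\eta-\zeta)\asymp(|\zeta|+|\eta|)^{p-2}|\eta-\zeta|^2 .
\end{equation}
The right side is read as $0$ when $\zeta=\eta=0$. Indeed, the eigenvalues of the Hessian of $|\zeta|^p$ are comparable to $|\zeta|^{p-2}$, so Taylor's formula gives
\[
F(\zeta,\eta)\asymp|\eta-\zeta|^2\int_0^1(1-\tau)\,|(1-\tau)\zeta+\tau\eta|^{p-2}d\tau .
\]
By homogeneity we may assume $|\zeta|+|\eta|=1$. Then $\big|\tau-|\zeta|\big|\le|(1-\tau)\zeta+\tau\eta|\le1$, and the integral lies between two positive constants.

For $v\in\W_p$ with values in $\R$ or $\R^2$, define
\[
\D(v)=\iint\big(|v(x)|+|v(x+y)|\big)^{p-2}|\delta_yv(x)|^2\,dx\,\nu(dy).
\]

\begin{lemma}\label{l:diss}
For any $\nu\in\mathfrak A^\sigma$ the following hold, with constants depending only on $p$.
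\begin{enumerate}
\item[(i)] $\langle-Lv,v\sgp\rangle\asymp\D(v)\asymp\langle Av,v\sgp\rangle$.
\item[(ii)] $\int_0^\infty\D(Q_rv)\,dr\asymp|v|_p^p$.
\item[(iii)] If $p\ge2$ and $v,f\in\W_p$ are scalar, then
\[
\int_0^\infty\big|\langle AQ_rf,(Q_rv)\sgp\rangle\big|\,dr\le C|f|_p|v|_p^{p-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For fixed $y$, the functions $|v(\cdot+y)|^p-|v|^p$ and $y\cdot\nabla|v|^p$ have integral zero. Therefore
\[
p\langle-Lv,v\sgp\rangle=\iint F(v(x),v(x+y))\,dx\,\nu(dy),
\]
and \eqref{F} applies. The inner integral in $\D(v)$ is even in $y$, so $\D$ does not change when $\nu$ is replaced by $\nu_{sym}$. This gives the claim for $A$.

(ii) By (i), $-\frac d{dr}|Q_rv|_p^p\asymp\D(Q_rv)$. It remains to see that $|Q_rv|_p\to0$ as $r\to\infty$. If $y_0\in\operatorname{supp}\nu\setminus\{0\}$, the zeros of $a$ lie in the null set $\{\xi:\xi\cdot y_0\in\mathbf Z\}$. So $|Q_rv|_2\to0$ for Schwartz $v$ by Plancherel's theorem. As $Q_r$ is a contraction on every $L_m$, H\"older's inequality and density finish the argument.

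(iii) By \eqref{A} and translation invariance,
\[
\langle Af,v\sgp\rangle=\frac12\int\big\langle\delta_yf,\delta_y(v\sgp)\big\rangle\,\nu(dy).
\]
Since $p\ge2$, we have $|\delta_y(v\sgp)|\le(p-1)(|v|+|v(\cdot+y)|)^{p-2}|\delta_yv|$. Thus $|\langle Af,v\sgp\rangle|\le C\D((v,f))$, where $(v,f)$ is regarded as an $\R^2$-valued function. Apply this to $(Q_rv,Q_rf)$ and use (ii). The integral in (iii) is then at most $C(|v|_p^p+|f|_p^p)$. By homogeneity in $v$ and in $f$, we may assume $|v|_p=|f|_p=1$.
\end{proof}

\subsection{Comparison of $L$ and $A$}

\begin{lemma}\label{l:comp}
If $|\psi|\le Ka$, then $|Lv|_p\le C(p,K)|Av|_p$ for all $v\in\W_p$.
\end{lemma}

\begin{proof}
For $\varepsilon,\kappa>0$ let $G=\int_0^\infty e^{-\kappa t}Q_tP_{\varepsilon t}\,dt$. On each $\W_m$ this is the inverse of $\kappa+A-\varepsilon L$, and $\kappa G$ is a contraction on $L_m$.

Fix $m>\max(p,p')$, so that $m>2$. Let $f\in\W_m$ and $h=AGf$. Then
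\[
(\kappa+A-\varepsilon L)Q_rh=AQ_rf .
\]
Pair this with $(Q_rh)^{\langle m-1\rangle}$ and use Lemma \ref{l:diss} with exponent $m$. By (i), the left side is at least $c\D(Q_rh)$. Integrating in $r$, we get from (ii) and (iii) that $|h|_m^m\le C_m|f|_m|h|_m^{m-1}$. Hence
\[
S:=\varepsilon LG=\kappa G+AG-I
\]
has norm at most $C_m+2$ on $L_m$. Being a Fourier multiplier, it has the same norm on $L_{m'}$.

The symbol $\varepsilon\psi/(\kappa+a-\varepsilon\psi)$ of $S$ is bounded by $\varepsilon K$, and so is the norm of $S$ on $L_2$. By the Riesz--Thorin theorem, there is $\varepsilon=\varepsilon(p,K)$ for which $S$ has norm at most $1/2$ on $L_p$, whatever $\kappa$ is. Applying $S$ to $(\kappa+A-\varepsilon L)v$ gives
\[
\varepsilon|Lv|_p\le\tfrac12|\kappa v+Av|_p+\tfrac\varepsilon2|Lv|_p .
\]
Let $\kappa\to0$.
\end{proof}

\section{Norms and approximation of the input functions}

For $v\in\W_p$ put
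\[
[v]^p=\int_0^\infty|AQ_rv|_p^p\,dr .
\]

\begin{lemma}\label{l:besov}
Under the assumptions of Theorem \ref{t}, $|v|_p+[v]\le C|v|_{B_{pp}^\theta}$ for $v\in\W_p$.
\end{lemma}

\begin{proof}
For $j\in\mathbf Z$ let $w_j=w(N^{-j})$ and $v_j=\mathcal F^{-1}[\phi(N^{-j}\cdot)]*v$. Then $v=\sum_jv_j$ in $\W_p$, and $v_j=\varphi_j*v$ for $j\ge1$. Choose $\tilde\phi\in C_0^\infty(\R_0^d)$ equal to $1$ on $\operatorname{supp}\phi$, and let $\Delta_j$ have symbol $\tilde\phi(N^{-j}\cdot)$, so that $\Delta_jv_j=v_j$.

The operators $Q_r\Delta_j$ are uniformly bounded on $L_1$ and $L_\infty$. By \eqref{symb} and \eqref{potter}, their norm on $L_2$ is at most $Ce^{-cr/w_j}$. By interpolation the same bound, with a smaller $c$, holds on $L_p$. It follows from \eqref{J} that $J^{-\theta}\Delta_j$ has norm at most $Cw_j^\theta$ on $L_p$. By \eqref{bern} with $R=N^{-j}$, the norm of $A\Delta_j$ is at most $C/w_j$. Thus
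\begin{equation}\label{blocks}
|AQ_rv_j|_p\le Cw_j^{-1}e^{-cr/w_j}|v_j|_p,\qquad|v_j|_p\le Cw_j^\theta|J^\theta v_j|_p .
\end{equation}
By \eqref{potter}, $w_j$ decays at least geometrically as $j\to\infty$ and grows at least geometrically as $j\to-\infty$. So the second inequality, together with $|\varphi_0*v|_p\le|J^\theta\varphi_0*v|_p$, gives $|v|_p\le C|v|_{B_{pp}^\theta}$.

Put $b_j=w_j^{-\theta}|v_j|_p$. Using \eqref{blocks} for $j\ge1$ and $|v_j|_p\le C|v|_p$ for $j\le0$, we get $\sum_jb_j^p\le C|v|_{B_{pp}^\theta}^p$. With $k(t)=t^{1/p}e^{-ct}$, the first inequality in \eqref{blocks} yields
\[
r^{1/p}|AQ_rv|_p\le C\sum_jk(r/w_j)\,b_j .
\]
By \eqref{potter}, each interval $[2^n,2^{n+1})$ contains a bounded number of the points $r/w_j$. Hence $\sum_jk(r/w_j)\le C$, and H\"older's inequality gives
\[
r|AQ_rv|_p^p\le C\sum_jk(r/w_j)\,b_j^p .
\]
Integrate against $dr/r$.
\end{proof}

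By Fubini's theorem, $|\Phi|^p_{B_{pp}^\theta(\R^d;V_p)}=\int_U|\Phi(\cdot,z)|_{B_{pp}^\theta}^p\Pi(dz)$. So Lemma \ref{l:besov} applies to $\Phi$ as well. In particular, $\bB_{p,pp}^\theta$ embeds in $\bL_{p,p}$.

The next lemma is classical. It is proved in the Appendix.

\begin{lemma}\label{l:stein}
Let $p\ge2$, let $V$ be a Hilbert space, and let $h\in\W_p$ be $V$-valued. With $C=C(p)$,
\[
\Big|\sup_{r>0}|Q_rh|_V\Big|_p\le C|h|_p,\qquad
\Big|\Big(\int_0^\infty|AQ_rh|_V^2\,dr\Big)^{1/2}\Big|_p\le C|J^{1/2}h|_p .
\]
\end{lemma}

We call inputs $g,f,\Phi$ \emph{elementary} if they are finite sums of terms of the respective forms
\[
\gamma_0\,v(x),\qquad\gamma_{t_1}1_{(t_1,t_2]}(t)\,v(x),\qquad\gamma_{t_1}1_{(t_1,t_2]}(t)\,1_B(z)\,v(x).
\]
Here $v\in\W_p$, $\Pi(B)<\infty$, and $\gamma_t$ is a bounded $\mathcal F_t$-measurable random variable.

\begin{lemma}\label{l:dense}
Elementary inputs are dense in the spaces of inputs of Theorem \ref{t} with $s=0$.
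\end{lemma}

\begin{proof}
For a Banach space $X$, adapted step processes with finitely many values in a given dense subspace are dense among the progressively measurable elements of $L_p([0,T]\times\Omega;X)$. The same holds for simple functions in $L_p(\Omega,\mathcal F_0;X)$. This settles $f$ and $g$. For $\Phi$, it remains to show that the functions $1_Bv$ span a dense subspace of
\[
X=B_{pp}^\theta(\R^d;V_p)\cap H_p^{1/2}(\R^d;V_2).
\]
Let $U_n\uparrow U$ with $\Pi(U_n)<\infty$. Mollification in $x$ followed by multiplication by $1_{U_n}$ is a contraction on both spaces. It tends to the identity on Schwartz functions, and hence strongly. So we need only approximate elements of $W_p^3(\R^d;L_p(U_n))=L_p(U_n;W_p^3)$. The norm of this space dominates that of $X$, because $L_p(U_n)\subset L_2(U_n)$ for $p\ge2$, and the functions $1_Bv$, $B\subset U_n$, span a dense subspace of it.
\end{proof}

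\section{Proof of the main result}

\subsection{Solution and energy inequality for elementary inputs}

Let $g,f,\Phi$ be elementary. With $P_t^\lambda=e^{-\lambda t}P_t$, put
\[
u(t)=P_t^\lambda g+\int_0^tP_{t-\tau}^\lambda f(\tau)\,d\tau+\int_0^t\!\!\int_UP_{t-\tau}^\lambda\Phi(\tau,z)\,q(d\tau,dz).
\]
As $\Phi$ is supported in a set $B\subset U$ of finite measure, the last term is a finite sum over atoms of $\mu$ minus a Bochner integral. Thus $u$ is an adapted c\`adl\`ag $\W_p$-valued process, and differentiation between the jumps shows that it satisfies \eqref{int}. Each Sobolev norm of $u(t)$ is bounded by a constant times $1+\mu([0,T]\times B)$. This Poisson variable has all moments, which justifies taking expectations below.

\begin{lemma}\label{l:energy}
For $t\le T$, with constants depending only on $p$,
\begin{multline}\label{energy}
\E|u(t)|_p^p+\E\int_0^t\big[c\D(u)+\lambda|u|_p^p\big]d\tau\le\E|g|_p^p\\
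+C\,\E\int_0^T\Big[|\langle f,u\sgp\rangle|+|\Phi|_{V_p,p}^p+\int|u|^{p-2}|\Phi|_{V_2}^2\,dx\Big]d\tau .
\end{multline}
Moreover, \eqref{e2} holds with $s=0$.
\end{lemma}

\begin{proof}
The functional $|\cdot|_p^p$ is continuously differentiable on $L_p$, and $u$ is absolutely continuous between finitely many jumps. By the ordinary chain rule,
\begin{align*}
|u(t)|_p^p=|g|_p^p&+p\int_0^t\Big\langle Lu-\lambda u+f-\int_U\Phi\,\Pi(dz),\,u\sgp\Big\rangle d\tau\\
&+\int_0^t\!\!\int_U\big[|u(\tau-)+\Phi|_p^p-|u(\tau-)|_p^p\big]\,\mu(d\tau,dz).
\end{align*}
Take expectations and replace $\mu$ by its compensator. The two terms containing $\Phi$ combine to
\[
\E\int_0^t\!\!\int_U\!\int F(u,u+\Phi)\,dx\,\Pi(dz)\,d\tau .
\]
By \eqref{F}, $F(u,u+\Phi)\le C(|\Phi|^p+|u|^{p-2}|\Phi|^2)$ if $p\ge2$. If $p<2$, then $F(u,u+\Phi)\le C|\Phi|^p$, since $|u|+|u+\Phi|\ge|\Phi|$. Lemma \ref{l:diss}(i) now gives \eqref{energy}.

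Let $X=|u|_{\bL_p(E)}<\infty$. By H\"older's inequality, the right side of \eqref{energy} is at most
\[
M=|g|_{\bL_p(\R^d)}^p+C\big[X^{p-1}|f|_{\bL_p(E)}+|\Phi|_{\bL_{p,p}(E)}^p+X^{p-2}|\Phi|_{\bL_{2,p}(E)}^2\big].
\]
Hence $\sup_t\E|u(t)|_p^p\le M$ and $\lambda X^p\le M$, so that $X^p\le\rho_\lambda M$. Young's inequality turns this into \eqref{e2}.
\end{proof}

\subsection{Estimate of $Au$}

The following estimate is the main step. It does not use \textbf{A} or \textbf{B}.

\begin{proposition}\label{p:main}
For any $\nu\in\mathfrak A^\sigma$ and elementary inputs, with $C=C(p)$,
\[
|Au|_{\bL_p(E)}^p\le C\Big(|f|_{\bL_p(E)}^p+\E[g]^p+\E\int_0^T\!\!\int_U[\Phi]^p\,\Pi(dz)\,dt+|\Phi|_{\bH_{2,p}^{1/2}(E)}^p\Big).
\]
\end{proposition}

\begin{proof}
Let $v=Au$. For each $r>0$, the process $Q_rv$ is the solution with the elementary inputs $AQ_rg$, $AQ_rf$, $AQ_r\Phi$. Write \eqref{energy} for it with $t=T$, keep only the term with $\D$ on the left, and integrate over $r\in(0,\infty)$. By Lemma \ref{l:diss}(ii),
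\begin{equation}\label{key}
|v|_{\bL_p(E)}^p\le C\Big(\E[g]^p+\E\int_0^T\!\!\int_U[\Phi]^p\,\Pi(dz)\,dt+\E\int_0^T(I_1+I_2)\,dt\Big),
\end{equation}
where
\[
I_1=\int_0^\infty\big|\langle AQ_rf,(Q_rv)\sgp\rangle\big|\,dr,\qquad
I_2=\int_0^\infty\!\!\int|Q_rv|^{p-2}|AQ_r\Phi|_{V_2}^2\,dx\,dr .
\]

\emph{Case $p\ge2$.} By Lemma \ref{l:diss}(iii), $I_1\le C|v|_p^{p-1}|f|_p$. By H\"older's inequality and Lemma \ref{l:stein},
\[
I_2\le\Big|\sup_r|Q_rv|\Big|_p^{p-2}\,\Big|\Big(\int_0^\infty|AQ_r\Phi|_{V_2}^2dr\Big)^{1/2}\Big|_p^2\le C|v|_p^{p-2}|J^{1/2}\Phi|_{V_2,p}^2 .
\]
Since $|v|_{\bL_p(E)}$ is finite, Young's inequality lets us absorb the factors containing $v$ into the left side of \eqref{key}.

\emph{Case $p<2$.} Now $I_2$ is absent, so \eqref{key} is the claim when $f=0$. By linearity it remains to treat $u=Rf$, where $Rf(t)=\int_0^tP_{t-\tau}^\lambda f(\tau)\,d\tau$. We may fix $\omega$. Let $\tilde R$ be the same operator for the measure $\nu(-dy)$, which has the same $A$. For a step function $h$ with values in $\W_{p'}$, and $\tilde h(t)=h(T-t)$, Fubini's theorem gives
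\[
\int_0^T\langle ARf(t),h(t)\rangle\,dt=\int_0^T\langle f(T-t),A\tilde R\tilde h(t)\rangle\,dt .
\]
By the first case with exponent $p'$, the right side is at most $C|f|_{L_p(E)}|h|_{L_{p'}(E)}$. Hence $|ARf|_{L_p(E)}\le C|f|_{L_p(E)}$.
\end{proof}

\subsection{Proof of Theorem \ref{t}}

The isometry $J^s$ commutes with all operations in \eqref{int}, so we may take $s=0$. By \eqref{symb} and Lemma \ref{l:comp},
\[
|Lv|_p\le C|Av|_p\le2C|Jv|_p,\qquad v\in\W_p,
\]
where we used $A=(I-J^{-1})J$. Thus $L$ extends to a bounded operator from $H_p^1$ to $L_p$.

\emph{Existence.} For elementary inputs, Proposition \ref{p:main} and Lemma \ref{l:besov} bound $|Au|_{\bL_p(E)}$ by the right side of \eqref{e1}. This proves \eqref{e1} for such inputs, and \eqref{e2} is in Lemma \ref{l:energy}.

Given general inputs, choose elementary approximations by Lemma \ref{l:dense}. By Lemma \ref{l:besov}, they also converge in the norms appearing in \eqref{e2}. Since $|Jv|_p\le|v|_p+|Av|_p$, the two estimates, applied to differences, show that the corresponding solutions $u_n$ converge in $\bH_p^1(E)$ to some $u$. By the continuity of $L$ and by \eqref{si} below, the right sides of \eqref{int} converge in $L_p(\R^d)$, uniformly in $t$, in $p$th mean. Their limit is a c\`adl\`ag version of $u$ that satisfies \eqref{int}. Estimates \eqref{e1} and \eqref{e2} pass to the limit.

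\emph{Uniqueness.} The difference $u\in\bH_p^1(E)$ of two solutions satisfies $u(t)=\int_0^t(Lu-\lambda u)\,d\tau$. The inequality $\langle Lv,v\sgp\rangle\le0$ of Lemma \ref{l:diss}(i) extends to $v\in H_p^1$ by continuity. Therefore, a.s.,
\[
|u(t)|_p^p=p\int_0^t\langle Lu-\lambda u,u\sgp\rangle\,d\tau\le0 .
\]
This completes the proof. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{l:stein}}

We use the inequalities of Doob and Burkholder (see \cite{Bu}): a martingale $(M_k)$ with finitely many steps, values in a Hilbert space and final value $M$ satisfies, for $1<m<\infty$,
\[
\E\Big[\max_k|M_k|^m+\Big(\sum_k|M_k-M_{k-1}|^2\Big)^{m/2}\Big]\le C_m\E|M|^m .
\]
We also use the Riesz--Thorin theorem for functions with values in Hilbert spaces \cite[Theorem 5.1.2]{BL}.

Let $m\ge2$, $h\in\W_m$ and $0\le t_0<\dots<t_n$. Let $Y$ be a symmetric L\'evy process with semigroup $Q_{t/2}$. For fixed $x$, the variables
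\[
M_k=Q_{t_k/2}h(x+Y_{t_k}-Y_{t_n}),\qquad k=n,n-1,\dots,0,
\]
form a martingale in this order, because the increments of $Y$ are independent and symmetric. Its final value satisfies $\E\int|M_0|^mdx\le|h|_m^m$. Integrate the martingale inequality in $x$ and substitute $x+Y_{t_n}$ for $x$. Then $M_k$ becomes $Q_{t_k/2}h(x+Y_{t_k})$, whose expectation is $Q_{t_k}h(x)$. By Jensen's inequality,
\begin{equation}\label{rota}
\Big|\max_k|Q_{t_k}h|_V\Big|_m+\Big|\Big(\sum_k|Q_{t_k}h-Q_{t_{k-1}}h|_V^2\Big)^{1/2}\Big|_m\le C_m|h|_m .
\end{equation}
As $Q_rh(x)$ is continuous in $r$, the first claim of the lemma follows.

For $b>1$ define $S_bh\ge0$ by
\[
(S_bh)^2=\int_0^\infty|Q_rh-Q_{br}h|_V^2\frac{dr}r=\int_1^b\sum_{k\in\mathbf Z}|Q_{b^k\tau}h-Q_{b^{k+1}\tau}h|_V^2\frac{d\tau}\tau .
\]
By \eqref{rota} with $m=2p$ and Minkowski's inequality, $|S_bh|_{2p}\le C(\log b)^{1/2}|h|_{2p}$. The function $e^{-r}-e^{-br}=\int_1^b\tau re^{-\tau r}\,d\tau/\tau$ has norm at most $\frac12\log b$ in $L_2(dr/r)$. So $|S_bh|_2\le\frac12(\log b)|h|_2$ by Plancherel's theorem. Interpolation gives
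\[
|S_bh|_p\le C(\log b)^\beta|h|_p\quad\text{for some }\beta=\beta(p)>\tfrac12 .
\]
The operator $A^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty(I-Q_\tau)\,\tau^{-3/2}d\tau$ has symbol $a^{1/2}$. Substituting $\tau=(b-1)r$, we obtain
\[
r^{1/2}A^{1/2}Q_rh=\frac1{2\sqrt\pi}\int_1^\infty(Q_rh-Q_{br}h)\,(b-1)^{-3/2}\,db .
\]
Since $\beta>1/2$, Minkowski's inequality yields
\[
\Big|\Big(\int_0^\infty|A^{1/2}Q_rh|_V^2\,dr\Big)^{1/2}\Big|_p\le C|h|_p\int_1^\infty\frac{(\log b)^\beta}{(b-1)^{3/2}}\,db\le C|h|_p .
\]
Apply this to $A^{1/2}h$ in place of $h$. Finally, $A^{1/2}=(I-J^{-1})^{1/2}J^{1/2}$, and the coefficients of the binomial series of $(1-t)^{1/2}$ have absolute sum $2$. Hence $|A^{1/2}h|_p\le2|J^{1/2}h|_p$, which proves the second claim. \qed

\subsection{The stochastic integral}

For elementary $\Phi$, the process $\mathcal M(t)=\int_0^t\int_U\Phi\,q(d\tau,dz)$ is defined pathwise and is an $L_p$-valued martingale. The proof of Lemma \ref{l:energy} applies with $\nu$, $\lambda$, $f$ and $g$ all equal to zero. It bounds $X$, then $M$, and hence $\E|\mathcal M(T)|_p^p$. By Doob's inequality for the submartingale $|\mathcal M(t)|_p$,
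\begin{equation}\label{si}
\E\sup_{t\le T}|\mathcal M(t)|_p^p\le C(p,T)\big(|\Phi|_{\bL_{p,p}(E)}^p+|\Phi|_{\bL_{2,p}(E)}^p\big).
\end{equation}
By Lemmas \ref{l:besov} and \ref{l:dense}, the integral extends by continuity, as a c\`adl\`ag process satisfying \eqref{si}, to every $\Phi$ allowed in Theorem \ref{t} with $s=0$. For general $s$ it is $J^{-s}\int_0^t\int_UJ^s\Phi\,q(d\tau,dz)$. Tested against a Schwartz function, it gives the usual scalar integral of a predictable representative of the integrand. It therefore coincides with the integral used in \cite{MP}.

\end{document}
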